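\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\td}{\widetilde\Delta}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The matrix-valued $H^p$ corona theorem]{The Matrix-Valued $H^p$ Corona Theorem in the Polydisk: a Short Proof and a Corrected Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Treil and B.~Wick stated the $H^p$ corona theorem in the polydisk $\D^n$, for matrices with $r$ rows, with a bound of order $\delta^{-r-1}\log(1/\delta)$ for the solution. We show that this bound is false for every $n\ge2$: there are polynomial data for which every solution has norm at least $(6\delta)^{-n-r}$. We give a short proof of the theorem, under the same hypotheses, with a corrected bound that is explicit, polynomial in $1/\delta$ and independent of the number of columns. The only estimates quoted are the one-variable inequalities of M.~Riesz and of Littlewood--Paley. For $n=1$ the bound of Treil and Wick is correct, and we obtain it by a shorter argument and with a smaller constant.
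\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{62pt}\renewcommand{\makelabel}[1]{#1\hfill}}
\item[$\D$, $\T$] the open unit disk and its boundary;
\item[$dm$] Lebesgue measure of total mass $1$ on $\T$ or $\T^n$;
\item[$d\mu$] the measure $\frac2\pi\log\frac1{|z|}\,dxdy$ on $\D$, or the product of such measures on $\D^n$;
\item[$d\nu$] the measure $4t\log\frac1t\,dt$ on $[0,1]$, so that $d\mu=d\nu\,dm$ in polar coordinates;
\item[$\p_j$, $\db_j$] the derivatives in $z_j$ and $\bar z_j$; in one variable $\td:=\p\db$;
\item[$\p^S$, $\db^S$] the products of the $\p_j$, respectively the $\db_j$, over $j\in S$;
\item[$|\cdot|$] the norm of a vector or of an operator;
\item[$\|\cdot\|_p$] the norm in $L^p(dm)$; $q$ is the exponent conjugate to $p$;
\item[$x\cdot y$] the bilinear pairing $\sum x_iy_i$; the inner product is $\La x,y\Ra$;
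\item[$\Lambda E$] the exterior algebra of $E$, with the increasing products of the basis vectors $\be_i$ of $E$ as an orthonormal basis.
\end{list}

Hilbert spaces are separable and come with orthonormal bases. Tensor products carry the Hilbert norm, so $|x\otimes y|=|x|\,|y|$. ``Smooth'' means $C^\infty$ on the closed polydisk.

\setcounter{section}{-1}
\section{Introduction and main results}

By Carleson's Corona Theorem \cite{Car}, finitely many functions in $H^\infty(\D)$ which are nowhere simultaneously small generate the whole algebra. The matrix-valued $H^p$ corona problem is the following relative of this statement. Let $F\in H^\infty(\D^n;E\to E_*)$, where $E$ and $E_*$ are Hilbert spaces and $\dim E_*=r<\infty$, and suppose that for some $\delta>0$
\begin{equation}\label{C}\tag{C}
\delta^2I\le F(z)F(z)^*\le I,\qquad z\in\D^n .
\end{equation}
Given $g\in H^p(\D^n;E_*)$, one wants to solve $Ff=g$ in $H^p(\D^n;E)$ with control of the norm.

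In the disk, Fuhrmann \cite{Fu} reduced matrices to rows, and Andersson \cite{An1} treated matrices directly. In the polydisk the problem for rows was solved by Li \cite{Li} and Lin \cite{Lin}. Later Boo \cite{Boo} treated analytic polyhedra and Trent \cite{Tr} treated infinite rows.

The main theorem of Treil and Wick \cite[Theorem 0.2]{TW} asserts that for $\delta^2\le1/e$ and $1<p<\infty$ there is a solution with
\begin{equation}\label{TW}
\|f\|_p\le\left(\frac{nC\,C(p)^n}{\delta^{r+1}}\log\frac1{\delta^{2r}}+\frac1\delta\right)\|g\|_p ,
\end{equation}
where $C\approx8.389$ and $C(p)=1/\sin(\pi/p)$, and that $n$ can be replaced by $\sqrt n$ if $p=2$.

\emph{The theorem cannot be proved at this strength, because \eqref{TW} is false for $n\ge2$.} For $n=3$ this is seen at once. Let $0<\e\le1$, $w=z_1z_2z_3$ and
$$
F=\tfrac13\,(z_1^3,\ z_2^3,\ z_3^3,\ \e-w).
$$
Since $|w|\le\max|z_j|^3$, condition \eqref{C} holds with $\delta=\e/5$. If $Ff=1$, the Taylor coefficients of $f_4$ at $1$, $w$, $w^2$ must be $3\e^{-1}$, $3\e^{-2}$, $3\e^{-3}$. So $\|f\|_p\ge3\e^{-3}$, whereas \eqref{TW} gives $O(\e^{-2}\log(1/\e))$ as $\e\to0$.

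We prove three statements. The first contains the case $n=1$ of \eqref{TW}. It is \cite[Theorem 0.1]{TW} with a smaller constant.

\begin{thm}\label{tdisk}
Let $n=1$, $1\le p\le\infty$, and let \eqref{C} hold with $\delta^2\le1/e$. For every $g\in H^p(\D;E_*)$ there is $f\in H^p(\D;E)$ such that $Ff=g$ and
$$
\|f\|_p\le\left(\frac{C_0}{\delta^{r+1}}\log\frac1{\delta^{2r}}+\frac1\delta\right)\|g\|_p,\qquad C_0=2\sqrt{e+e^2}\approx6.358 .
$$
\end{thm}

The second is the main result. It is the theorem of Treil and Wick in its full generality, $\dim E=\infty$ included, with a corrected estimate.

\begin{thm}\label{tmain}
Let $n\ge1$, $1<p<\infty$, and let \eqref{C} hold. For every $g\in H^p(\D^n;E_*)$ there is $f\in H^p(\D^n;E)$ such that $Ff=g$ and
$$
\|f\|_p\le\frac{r\,n!\,B_p^{\,n}}{\delta^{(3n+1)r}}\,\|g\|_p .
$$
Here $B_p$ depends only on $p$, and $B_2=96$.
\end{thm}

The third shows that any correct estimate must have an exponent which grows with $n$.

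\begin{thm}\label{tlow}
Let $n,r\ge1$ and $0<\delta\le1/6$. There are a polynomial $r\times(n+2r-1)$ matrix $F$ satisfying \eqref{C} and a constant unit vector $g$ such that every analytic solution of $Ff=g$ has
$$
\|f\|_p\ge(6\delta)^{-n-r},\qquad1\le p\le\infty .
$$
\end{thm}

Thus \eqref{TW} fails, for small $\delta$, for every $n\ge2$, every $r$ and every $p$. Moreover, for fixed $\delta<1/6$ the best constant grows at least exponentially in $n$, even when $p=2$. The exponent in Theorem \ref{tmain} is not claimed to be optimal; see Section \ref{s6}.

The proof of Theorem \ref{tmain} has the classical frame: the Koszul complex, used by H\"ormander \cite{Ho} in the disk and by Lin in the polydisk, together with Wolff's duality argument, see \cite{Ga}. The complication of this method in several variables lies in the higher order $\db$-equations and in the many mixed derivatives of $F$ that they produce. We remove it in three steps.
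\begin{enumerate}
\item One recursion, which costs three Riesz projections per variable, replaces the chain of higher order equations.
\item At each point, the power of $|F|$ to be differentiated is replaced by a Taylor polynomial. Its mixed derivatives are then never expanded, and only one type of integral remains.
\item That integral is estimated by iterating the identity $F'U=(FU)'-FU'$.
\end{enumerate}
We need no product Carleson measures, product $BMO$, maximal functions or kernel estimates, and we do not use the corona theorem in the disk.

Several ingredients are borrowed. The notation $\sigma/\nabla\sigma$ for the Koszul data is Andersson's \cite{An3}. The recursion is modelled on the usual proof of the Dolbeault--Grothendieck lemma. The identity in (3) is a familiar substitute for Carleson measures in one variable, cf.\ \cite{Ga}. Our proof of Theorem \ref{tdisk} keeps the duality scheme of \cite{TW}, which follows \cite{An1}, and their weight $\log\det FF^*$. The saving there comes from identity \eqref{ids} and from a wedge product, which make their second weight and their embedding theorem for vector bundles unnecessary.

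Theorem \ref{tlow} adapts the standard monomial example for the sharpness of the Brian\c con--Skoda theorem \cite{BS}. In the disk, a lower bound of order $\delta^{-2}$ is due to Tolokonnikov \cite{To}, and the lower bound $(3\delta/2)^{-r}$ to Treil \cite{T}.

\subsection{Plan of the paper}
Section \ref{s1} reduces Theorem \ref{tmain} to one estimate. Section \ref{s2} contains an embedding theorem, from which the estimate is derived in Section \ref{s3}. Theorems \ref{tdisk} and \ref{tlow} are proved in Sections \ref{s4} and \ref{s5}. In the latter we also locate the error in \cite{TW}.

\section{Reduction to the main estimate}\label{s1}

We quote two classical inequalities, due to M.~Riesz and to Littlewood and Paley \cite[Chapters VII and XIV]{Zy}. Let $P$ be the Riesz projection and $1<p<\infty$. There is $\beta=\beta(p)\ge1$ such that for $s\in\{p,q\}$ and every Hilbert space $X$
\begin{align}
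\|PU\|_s&\le\beta\|U\|_s,&&U\in L^s(\T;X),\label{R}\\
\Bigl\|\Bigl(\int_0^1|U'(t\,\cdot)|^2\,d\nu(t)\Bigr)^{1/2}\Bigr\|_s&\le\beta\|U\|_s,&&U\in H^s(\D;X).\label{LP}
\end{align}
The vector versions follow from the scalar ones, applied to random sums $\sum\pm U_i$ of the coordinates, by the Khinchin--Kahane inequality. Parseval's identity gives $\beta(2)=1$. We will prove Theorem \ref{tmain} with $B_p=96\beta^4$.

\subsection{Regular data}\label{s1.1}
In Theorems \ref{tdisk} and \ref{tmain} we may assume that $F$ and $g$ are analytic near $\overline\D{}^n$ and that $\dim E<\infty$. Indeed, let $\rho<1$ and $\delta'<\delta$. The operators $F(\rho z)^*$, $z\in\overline\D{}^n$, have finite rank and form a norm compact set. Hence the restriction of $F(\rho z)$ to the span of sufficiently many basis vectors satisfies \eqref{C} with $\delta'$. Solve the equation for this restriction and the right side $g(\rho z)$, and let $\rho\to1$, $\delta'\to\delta$. By Montel's theorem a subsequence of the solutions converges weakly at each point to an analytic $f$ with $Ff=g$. Fatou's lemma on the tori $t\T^n$, $t<1$, gives the estimate for $f$.

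\subsection{From a matrix to a row}
It is enough to prove Theorem \ref{tmain} for $r=1$. This is Fuhrmann's argument \cite{Fu}, applied to each coordinate of $g$.

For a row $a=(a_i)$ let $D_a$ be the contraction with $a$, that is, the antiderivation of $\Lambda E$ with $D_a\be_i=a_i$. Contractions anticommute, and $|D_a|=|a|$. Let $F_1,\dots,F_r$ be the rows of $F$. The restriction $\bF$ of $D_{F_1}\cdots D_{F_r}$ to $\Lambda^rE$ is a row whose entries are, up to sign, the $r\times r$ minors of $F$. By the Cauchy--Binet formula, $|\bF|^2=\det FF^*\in[\delta^{2r},1]$. Use the theorem for rows, with $\delta^r$ in place of $\delta$, to solve $\bF v_i=g_i$, and put
$$
f=\sum_{i=1}^r(-1)^{i-1}D_{F_1}\cdots D_{F_{i-1}}D_{F_{i+1}}\cdots D_{F_r}v_i .
$$
Then $F_if=D_{F_i}f=\bF v_i=g_i$ and $\|f\|_p\le\sum\|v_i\|_p$, as required.

Until the end of Section \ref{s3}, $F$ is a row with $\delta\le|F|\le1$, $g$ is scalar, and $D:=D_F$.

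\subsection{Set-up}
Adjoin to the $\be_i$ further anticommuting generators $\theta_1,\dots,\theta_n$, which stand for the $d\bar z_j$. A \emph{form} is a sum $u=\sum_S\theta_Su_S$ over $S\subset\{1,\dots,n\}$, where $\theta_S$ is the increasing product of the $\theta_j$, $j\in S$, and the $u_S$ are smooth $\Lambda E$-valued functions. Extend $D$ to forms as an antiderivation with $D\theta_j=0$, and set
$$
\db=\sum_j\theta_j\db_j,\qquad\nabla=D-\db .
$$
Then $\nabla$ is an antiderivation, and $\nabla^2=0$ because $F$ is analytic.

Let $\sigma=\sum_i\overline{F\be_i}\,\be_i$, that is, $F^*$ regarded as a vector. The form $\nabla\sigma=|F|^2-\db\sigma$ is even and invertible, and it is annihilated by $\nabla$. Therefore
\begin{equation}\label{u}
u:=\frac{g\,\sigma}{\nabla\sigma}=g\sum_{k=0}^n\frac{\sigma(\db\sigma)^k}{|F|^{2k+2}}\qquad\text{satisfies}\qquad\nabla u=g .
\end{equation}
The forms $\theta_j\db_j\sigma$ commute and have square zero. So for $S=\{j_1,\dots,j_k\}$
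\begin{equation}\label{uS}
u_S=\pm\,k!\,\frac{g\,\Omega_S}{|F|^{2k+2}},\qquad\Omega_S:=\sigma\wedge\db_{j_1}\sigma\wedge\dots\wedge\db_{j_k}\sigma .
\end{equation}
The function $\Omega_S$ is anti-analytic, and $|\Omega_S|\le|F|\prod_{j\in S}|\p_jF|$ by Hadamard's inequality.

Let $P_j$ and $K_j$ be the operators
$$
Pv(z)=\int_\T\frac{v(\zeta)\,dm(\zeta)}{1-\bar\zeta z},\qquad Kv(z)=\frac1\pi\int_\D\frac{v(\zeta)\,dA(\zeta)}{z-\zeta}
$$
($dA$ is area measure) acting in the variable $z_j$. On the torus $P_j$ is the Riesz projection in $z_j$. The Cauchy--Green formulas read
\begin{equation}\label{CG}
\db_jK_j=I,\qquad K_j\db_j=I-P_j,\qquad\text{and so}\quad P_jK_j=0 .
\end{equation}
Both operators preserve smoothness. For $P_j$ this is seen from Fourier series. Also $K_jv=(I-P_j)\tilde v$, where $\tilde v$ is the convolution in $z_j$ of $1/(\pi z_j)$ with a compactly supported smooth extension of $v$. Operators acting in different variables commute. Put $K^S=\prod_{j\in S}K_j$, so that $\db^SK^S=I$.

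Here is the main estimate.

\begin{prop}\label{pmain}
If $S$ has $k$ elements, the function \eqref{uS} satisfies
$$
\|K^Su_S\|_p\le k!\,(32\beta^3)^k\,\delta^{-3k-1}\|g\|_p .
$$
\end{prop}

\subsection{Removing the variables one at a time}
Call a form $u$ \emph{$M$-bounded} if for each $S$ there is a smooth $y_S$ with $u_S=\db^Sy_S$ and $\|y_S\|_p\le M$. By Proposition \ref{pmain}, the form \eqref{u} is $M$-bounded with $M=n!\,(32\beta^3)^n\delta^{-3n-1}\|g\|_p$. So Theorem \ref{tmain} follows from the proposition and the next lemma.

\begin{lm}\label{lrem}
If $\nabla u=g$ for some $M$-bounded form $u$, then $Ff=g$ has an analytic solution with $\|f\|_p\le(3\beta)^nM$.
\end{lm}

\begin{proof}
A solution of $\nabla u=g$ which does not contain $\theta_i$ is analytic in $z_i$, since the part of $\nabla u$ containing $\theta_i$ is then $-\theta_i\db_iu$.

Suppose that $u$ is an $M$-bounded solution which contains none of $\theta_1,\dots,\theta_{j-1}$. Write $u=a+\theta_jb$ with $a$ and $b$ free of $\theta_j$. Since $\db_ib=0$ for $i<j$, the form
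$$
\tilde u:=u+\nabla K_jb=a+DK_jb-\sum_{i>j}\theta_iK_j\db_ib
$$
is a solution which contains none of $\theta_1,\dots,\theta_j$. It is therefore analytic in $z_j$, and \eqref{CG} gives
$$
\tilde u=P_j\tilde u=P_ja+P_jDK_jb .
$$
As $F$ is analytic, $P_jDK_j\db_j=P_jD(I-P_j)=P_jD-DP_j$. Hence for $S\subset\{j+1,\dots,n\}$
$$
\tilde u_S=\db^S\bigl[P_jy_S\pm(P_jD-DP_j)\,y_{S\cup\{j\}}\bigr].
$$
By \eqref{R} and $|D|\le1$, the form $\tilde u$ is $3\beta M$-bounded.

After the steps $j=1,\dots,n$ we have an analytic $\Lambda E$-valued function $u$ with $Du=g$ and $\|u\|_p\le(3\beta)^nM$. Let $f$ be its component in $\Lambda^1E=E$.
\end{proof}

\section{An embedding theorem}\label{s2}

\begin{thm}\label{temb}
Let $F$, $U$, $V$ be Hilbert space valued functions, analytic near $\overline\D{}^k$, with $|F|\le1$. Let $S=\{1,\dots,k\}$. Then
$$
\int_{\D^k}|\p^S(U\otimes V)|\prod_{j\in S}|\p_jF|\,d\mu\le(4\beta^2)^k\,\|U\|_p\|V\|_q .
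$$
\end{thm}

\begin{proof}
For $A\subset S$ and a function $G$ on $\overline\D{}^k$ put
$$
\|G\|_{p,A}^p=\int_{\T^k}\Bigl(\int_{[0,1]^A}|G(t_1\zeta_1,\dots,t_k\zeta_k)|^2\prod_{i\in A}d\nu(t_i)\Bigr)^{p/2}dm(\zeta),
$$
where $t_i=1$ for $i\notin A$. In particular $\|G\|_{p,\varnothing}=\|G\|_p$. If $G$ is analytic near $\overline\D{}^k$ and $j\notin A$, then
\begin{equation}\label{steps}
\|\p_jG\|_{p,A\cup\{j\}}\le\beta\|G\|_{p,A},\qquad\|\p_jF\otimes G\|_{p,A\cup\{j\}}\le2\beta\|G\|_{p,A}.
\end{equation}
For the first inequality, fix the $\zeta_i$ with $i\ne j$ and regard $G$ as an analytic function of $z_j$ with values in the Hilbert space of square integrable functions of $(t_i)_{i\in A}$. Apply \eqref{LP} and integrate its $p$th power over the fixed variables. The second inequality follows from the first, because $|F|\le1$ and
$$
\p_jF\otimes G=\p_j(F\otimes G)-F\otimes\p_jG .
$$

Let $[U]_A:=|\p^AU|\prod_{j\in S\setminus A}|\p_jF|$. Start with $G=U$, apply the first inequality in \eqref{steps} for each $j\in A$, and then apply the second for each $j\in S\setminus A$. Every function that arises is analytic. Treating $V$ in the same way, we get
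$$
\bigl\|[U]_A\bigr\|_{p,S}\le2^{k-|A|}\beta^k\|U\|_p,\qquad\bigl\|[V]_{S\setminus A}\bigr\|_{q,S}\le2^{|A|}\beta^k\|V\|_q .
$$
By the product rule the integrand in the theorem is at most $\sum_{A\subset S}[U]_A[V]_{S\setminus A}$. By the Cauchy--Schwarz inequality in $t$ and H\"older's inequality in $\zeta$, each of these $2^k$ terms has integral at most $2^k\beta^{2k}\|U\|_p\|V\|_q$.
\end{proof}

\section{Estimating the integral}\label{s3}

We now prove Proposition \ref{pmain}. For $k=0$ it follows from $|u_\varnothing|\le|g|/\delta$. For $k\ge1$ we may fix the variables outside $S$ on the circle, and integrate the $p$th power of the estimate over them afterwards. So let $S=\{1,\dots,k\}$ be the set of all variables.

Put $y=K^Su_S$. Since $P_jy=0$ for every $j$, the Fourier coefficients of $y$ vanish unless all $k$ frequencies are negative. Hence, for a trigonometric polynomial $h$, the integral $\int y\cdot h\,dm$ depends only on the part of $h$ in which all frequencies are positive. By \eqref{R} this part has $L^q$ norm at most $\beta^k\|h\|_q$. By duality it is thus enough to prove
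\begin{equation}\label{goal}
\Bigl|\int_{\T^k}y\cdot h\,dm\Bigr|\le k!\,(32\beta^2)^k\delta^{-3k-1}\|g\|_p\|h\|_q
\end{equation}
for $\Lambda E$-valued analytic polynomials $h$ divisible by $z_1\cdots z_k$.

Apply Green's formula
\begin{equation}\label{Green}
\int_\T v\,dm-v(0)=\int_\D\td v\,d\mu
\end{equation}
in each variable. The point evaluations vanish, since $y\cdot h=0$ whenever some $z_j=0$. As $h$ is analytic and $\Omega_S$ is anti-analytic,
\begin{equation}\label{int}
\int_{\T^k}y\cdot h\,dm=\int_{\D^k}\p^S(u_S\cdot h)\,d\mu=\pm\,k!\int_{\D^k}\Omega_S\cdot\p^S\Bigl(\frac{gh}{|F|^{2k+2}}\Bigr)d\mu .
\end{equation}

Let
$$
T(w)=\sum_{i=0}^k\binom{k+i}{i}(1-w)^i=\sum_{l=0}^kc_lw^l
$$
be the Taylor polynomial of degree $k$ of $w^{-k-1}$ at $w=1$. Its coefficients satisfy $\sum|c_l|\le2^k\binom{2k+1}{k}\le8^k$.

Fix $z\in\D^k$ and put $W(\zeta)=F(\zeta)F(z)^*/|F(z)|^2$. This function is analytic and $W(z)=1$, so $W^{-k-1}-T(W)$ vanishes to order $k+1$ at $z$. The operator $\p^S$ has order $k$ and treats $F^*$ as a constant. Therefore, at the point $z$,
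$$
\p^S\Bigl(\frac{gh}{|F|^{2k+2}}\Bigr)=\frac{\p^S(W^{-k-1}gh)}{|F(z)|^{2k+2}}=\frac1{|F(z)|^{2k+2}}\sum_{l=0}^kc_l\,\p^S(W^lgh).
$$
Now $W^l$ is obtained from the tensor power $F^{\otimes l}$ by applying a constant linear functional of norm $|F(z)|^{-l}\le\delta^{-k}$. Together with the bound for $|\Omega_S|$, this shows that the modulus of the last integrand in \eqref{int} is everywhere at most
$$
\delta^{-3k-1}\sum_{l=0}^k|c_l|\,\bigl|\p^S(gF^{\otimes l}\otimes h)\bigr|\prod_{j\in S}|\p_jF| .
$$
Theorem \ref{temb} with $U=gF^{\otimes l}$ and $V=h$ gives \eqref{goal}, because $\|U\|_p\le\|g\|_p$. This proves Proposition \ref{pmain} and Theorem \ref{tmain}. \qed

\section{The $H^p$ corona problem in the disk}\label{s4}

In this section $n=1$, $F$ has $r$ rows, and the data are regular as in Section \ref{s1.1}. Put $\Phi=F^*(FF^*)^{-1}$, so that $|\Phi|\le1/\delta$ and $\Pi:=I-\Phi F$ is the orthogonal projection onto $\ker F$. Let
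$$
\kappa=\log\delta^{-2r}\ge1,\qquad M=C_0\,\kappa\,\delta^{-r-1}.
$$

\begin{prop}\label{pdisk}
For all $g\in H^2(E_*)$ and $h\in H^2(E)^\perp$,
$$
\Bigl|\int_\T\La\Phi g,h\Ra\,dm\Bigr|\le M\|g\|_2\|\Pi h\|_2 .
$$
\end{prop}

This gives Theorem \ref{tdisk} for all $p$ at once. Let $h\in H^2(E)^\perp$ be a trigonometric polynomial, let $\eta>0$, and let $\omega$ be the outer function with $|\omega|^2=(|\Pi h|+\eta)/(|g|+\eta)$ on $\T$. Both $\omega$ and $1/\omega$ are bounded. Apply the proposition to $\omega g$ and $h/\bar\omega$ and let $\eta\to0$:
$$
\Bigl|\int_\T\La\Phi g,h\Ra\,dm\Bigr|\le M\int_\T|g|\,|\Pi h|\,dm .
$$
By the Hahn--Banach theorem in $L^1(E)$, there is $v$ with $\|v\|_\infty\le M$ such that $\int\La\Phi g,h\Ra\,dm=\int\La v,|g|\Pi h\Ra\,dm$ for all these $h$. Then $f=\Phi g-|g|\Pi v$ belongs to $H^\infty(E)$, solves $Ff=g$, and satisfies $|f|\le(M+1/\delta)|g|$ a.e.\ on $\T$.

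\begin{proof}[Proof of Proposition \ref{pdisk}]
By density we may take $g$ to be a polynomial in $z$, and $h$ a polynomial in $\bar z$ with $h(0)=0$. Put $x=\Phi g$, $\xi=\Pi h$ and $N=\Phi F'\Pi$. Differentiation gives
$$
\db\Phi=\Pi(F')^*(FF^*)^{-1}=N^*\Phi,\qquad\db\Pi=-(\db\Phi)F=-N^*,\qquad\p\Pi=-N .
$$
Thus $\db x=N^*x$ and $\p\xi=-N\xi$. The functions $\xi$ and $\db x$ take values in $\ker F$, while $x$, $\p x$ and $\p\xi$ take values in the range of $F^*$. Hence
$$
\La\p x,\xi\Ra=\La\db x,x\Ra=\La\p\xi,\xi\Ra=0,\qquad\db\La x,h\Ra=\La\db x,\xi\Ra .
$$
Applying $\db$, $\p$, $\db$ to the three vanishing products, we find $\La\td x,\xi\Ra=-\La\p x,\p\xi\Ra$, $\La\td x,x\Ra=-|\db x|^2$ and $\La\td\xi,\xi\Ra=-|\p\xi|^2$. Consequently
\begin{gather}
\td\La x,h\Ra=\La\db x,\db\xi\Ra-\La\p x,\p\xi\Ra,\label{ids}\\
\td|x|^2=|\p x|^2-|\db x|^2,\qquad\td|\xi|^2=|\db\xi|^2-|\p\xi|^2 .\label{ids2}
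\end{gather}

The function $\vf=\kappa^{-1}\log\det(\delta^{-2}FF^*)$ takes values in $[0,1]$. We have $\kappa\,\p\vf=\tr(F'\Phi)$, so
$$
\kappa\,\td\vf=\tr(F'N^*\Phi)=\tr(NN^*)\ge|N|^2 .
$$
We now use Uchiyama's argument, as in \cite{TW}. For analytic $U$,
$$
\td(e^\vf|U|^2)=e^\vf\bigl(|U|^2\td\vf+|U'+U\p\vf|^2\bigr)\ge|U|^2\td\vf ,
$$
and so by \eqref{Green}
\begin{equation}\label{Uch}
\int_\D|N|^2|U|^2\,d\mu\le e\kappa\|U\|_2^2 .
\end{equation}
Take first $U=g$. Then take $U=F_1\wedge\dots\wedge F_r\wedge\bar h$, where the rows $F_i$ are regarded as vectors. This function is analytic, and $|U|^2=\det(FF^*)|\xi|^2$ because $|\xi|$ is the distance from $\bar h$ to the span of the rows. So $\delta^r|\xi|\le|U|\le|\xi|$. The two choices give
$$
\int_\D|\db x|^2d\mu\le e\kappa\,\delta^{-2}\|g\|_2^2,\qquad\int_\D|\p\xi|^2d\mu\le e\kappa\,\delta^{-2r}\|\xi\|_2^2 .
$$
By \eqref{ids2} and \eqref{Green} it follows that
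$$
\int_\D|\p x|^2d\mu\le(1+e\kappa)\delta^{-2}\|g\|_2^2,\qquad\int_\D|\db\xi|^2d\mu\le(1+e\kappa)\delta^{-2r}\|\xi\|_2^2 .
$$
Finally \eqref{ids}, \eqref{Green} and the Cauchy--Schwarz inequality yield
$$
\Bigl|\int_\T\La x,h\Ra\,dm\Bigr|\le2\sqrt{e\kappa(1+e\kappa)}\;\delta^{-r-1}\|g\|_2\|\xi\|_2\le M\|g\|_2\|\xi\|_2 ,
$$
since $\kappa\ge1$.
\end{proof}

\section{Lower bounds in the polydisk}\label{s5}

\subsection{Proof of Theorem \ref{tlow}}
Let $\e=6\delta\le1$ and $w=z_1\cdots z_n$, and fix an integer $d\ge20/\e$. Put $N_1=nd+1$ and $N_i=(d+1)N_{i-1}$. Define monomials $a_i$ and rows $b_i$ by
\begin{align*}
a_1&=w^d,&b_1&=n^{-1/2}(z_1^{N_1},\dots,z_n^{N_1}),\\
a_i&=z_1^{dN_{i-1}},&b_i&=z_1^{N_i},\qquad2\le i\le r .
\end{align*}
On $\D^n$ we have $|a_i|^{1+1/d}\le|b_i|\le1$. For $i=1$ this follows from the inequality of the means, which gives $|b_1|\ge|w|^{N_1/n}\ge|w|^{d+1}$. Since $t^d-t^{d+1}\le1/d$ on $[0,1]$, we obtain
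\begin{equation}\label{ab}
|a_i|\le|b_i|+1/d .
\end{equation}

Let $A$ be the diagonal matrix with entries $a_i$, and $B$ the block diagonal matrix with blocks $b_i$. Define $J$ on $\C^r$ by $(Jx)_1=x_1$ and $(Jx)_i=x_{i-1}$ for $i\ge2$, so that $|J|\le\sqrt2$. Set
$$
F=\tfrac13G,\qquad G=(\e I-AJ,\ \ B),\qquad g=(1,0,\dots,0)^T .
$$
Then $|G|^2\le(1+\sqrt2)^2+1<9$. For a unit vector $v\in\C^r$, inequality \eqref{ab} gives $|A^*v|\le|B^*v|+1/d$, whence
$$
\e\le|(\e I-AJ)^*v|+\sqrt2\,|B^*v|+\frac{\sqrt2}d\le\sqrt3\,|G^*v|+\frac{\sqrt2\,\e}{20}.
$$
So $|G^*v|\ge\e/2$, and $F$ satisfies \eqref{C}.

Let $f$ be an analytic solution of $Ff=g$, and split $f/3=(x,y)$ according to the blocks of $G$. The equations are
$$
(\e-w^d)x_1+b_1y_1=1,\qquad\e x_i-a_ix_{i-1}+b_iy_i=0\quad(2\le i\le r).
$$
Since $nd<N_1$, the Taylor series of $b_1y_1$ contains none of the monomials $1,w^d,\dots,w^{nd}$. The coefficients of $x_1$ at these monomials are therefore $\e^{-1},\e^{-2},\dots,\e^{-n-1}$.

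Put $m_1=w^{nd}$ and $m_i=a_im_{i-1}$. The degree of $m_i$ in $z_1$ is $N_i-1$, so $m_i$ does not occur in $b_iy_i$. By induction the coefficient of $x_i$ at $m_i$ is $\e^{-n-i}$. Hence $\|f\|_p\ge\|x_r\|_1\ge\e^{-n-r}$. \qed

\subsection{Why the reduction to one variable fails}
Consider the functions in $L^2(\T^2;E)$ with values in $\ker F$. Let $Q_j$ consist of those which are analytic in $z_j$, and let $Q=Q_1\cap Q_2$. The proof of \eqref{TW} rests on \cite[Lemma 6.6]{TW}, which claims that the orthogonal projections satisfy $P_{Q_2}P_{Q_1}=P_Q$. The argument given there passes from orthogonality to subspaces $X\cap Z$ and $Y\cap Z$ to orthogonality to $(X+Y)\cap Z$, which may be larger than their sum.

The lemma itself is false. Let $F=\frac13(z_1+z_2,\,-1)$ and $t=z_1\bar z_2$. The functions with values in $\ker F$ are $\phi\,(1,z_1+z_2)^T$, and their norm is that of $\phi$ in $L^2$ with the weight $3+t+\bar t$. The function $\phi=t-\frac13$ is analytic in $z_1$. With this weight it is orthogonal to every analytic monomial, so $P_Q\phi=0$. But $\bar\phi$ is analytic in $z_2$, and the inner product of $\phi$ and $\bar\phi$ is
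$$
\int_{\T^2}\bigl(t-\tfrac13\bigr)^2(3+t+\bar t)\,dm=-\tfrac13 .
$$
Hence $P_{Q_2}P_{Q_1}\phi=P_{Q_2}\phi\ne0$.

\section{Concluding remarks}\label{s6}

For $r>1$ the exponent in Theorem \ref{tmain} can be lowered to $(n+1)r+2n$, with a constant $C(n,r,p)$. Carry out Section \ref{s3} for the row $\bF$, with two changes.

First, at a given point choose an orthonormal basis of $E_*$ in which the rows of $F$ are orthogonal. Differentiating their wedge product gives $|\p_j\bF|\le r\delta^{-1}|\bF|\,|\p_jF|$. Hence
$$
|\Omega_S|\,|\bF|^{-2k-2}\le r^k\delta^{-(k+1)r-k}\prod_{j\in S}|\p_jF| .
$$
Second, $W(\zeta)=\det(F(\zeta)\Phi(z))$ by the Cauchy--Binet formula, where $\Phi=F^*(FF^*)^{-1}$. Use in place of $T$ the Taylor polynomial of degree $k$ of $(\det X)^{-k-1}$ at $X=I$. Its homogeneous part of degree $l$, evaluated at $F(\zeta)\Phi(z)$, is a linear functional of $F(\zeta)^{\otimes l}$ of norm at most $C(k,r)\delta^{-k}$. Theorem \ref{temb}, applied to $F/\sqrt r$ with the Hilbert--Schmidt norm, now gives Proposition \ref{pmain} with the power $\delta^{-(k+1)r-2k}$. The rest of the proof is unchanged.

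Let $\alpha$ be the infimum of the exponents for which a bound $C(n,r,p)\delta^{-\alpha}$ holds. We have shown that
$$
n+r\le\alpha\le(n+1)r+2n,
$$
and that $\alpha=r+1$ when $n=1$. We do not know the value of $\alpha$ for $n\ge2$. For rows and $p=2$, a bound of order $\delta^{-n-1}\log(1/\delta)$ is known on bounded pseudoconvex domains with smooth boundary, see Andersson \cite{An2} and Xing \cite{X}. It is natural to ask whether it also holds in the polydisk.

\end{document}
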